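\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{On the correlation functions of the characteristic polynomials of sample covariance matrices with an arbitrary population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the even order correlation functions of the characteristic polynomials of $H_n=n^{-1}A^*\Sigma A$, where $A$ is a real or complex $m\times n$ matrix with independent entries and $\Sigma$ is any hermitian matrix. We prove that on the local scale such a function is an explicit transform of its Gaussian counterpart, which involves only the fourth moments of the entries. The error has the optimal order $n^{-1/2}$, uniformly in $m$, in $\Sigma$ and in the point of the real axis. Thus one statement covers the bulk, soft and hard edges, cusps and outliers. The entries need not be symmetric or identically distributed, and only the moments which enter the correlation function are required. We also show that the transform reduces to an explicit scalar factor under a mild condition, which cannot be dropped.
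\end{abstract}

\section{Introduction}

Averaged products of characteristic polynomials serve as a model for the moments of the Riemann $\zeta$-function \cite{KS}, and their local limits are well understood for invariant ensembles \cite{BH,SF,DL1}. They are also among the few local quantities that can be computed without knowing the joint law of the eigenvalues. This was done for Wigner matrices in \cite{GK,Sh1} and for non-hermitian matrices with independent entries in \cite{Af1,Af2}. For the latter ensemble non-integer moments were found recently in \cite{CL}.

Our subject is the ensemble
\begin{equation}\label{H}
H_n=n^{-1}A^*\Sigma A .
\end{equation}
Here $\Sigma$ is a non-random hermitian $m\times m$ matrix with eigenvalues $\sigma_1,\dots,\sigma_m$, and $A=\{a_{\alpha b}\}$ is an $m\times n$ matrix with independent entries such that, for a fixed $k\ge1$,
\begin{equation}\label{mom}
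\E a_{\alpha b}=0,\qquad \E|a_{\alpha b}|^2=1,\qquad \E|a_{\alpha b}|^{4k}\le C_0 .
\end{equation}
In the \emph{complex case} we assume that $\E a_{\alpha b}^2=0$ and put $g=1$. In the \emph{real case} $A$ and $\Sigma$ are real and we put $g=2$. For $\Sigma\ge0$ the non-zero eigenvalues of $H_n$ are those of the sample covariance matrix of $n$ observations with population covariance $\Sigma$. The fourth cumulants of the entries and their row averages are
\[
\kappa_{\alpha b}=\E|a_{\alpha b}|^4-1-g,\qquad \kappa_\alpha=n^{-1}\sum_{b=1}^n\kappa_{\alpha b}.
\]
The correlation function of order $2k$ is
\begin{equation}\label{F}
F_{2k}(\Lambda)=\E\prod_{j=1}^{2k}\det(\lambda_j-H_n),\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_{2k}).
\end{equation}
If the entries are Gaussian, we denote it by $F^G_{2k}(\Lambda)$ or $F^G_{2k}(\Lambda;\Sigma)$.

For $\Sigma=I$ and $k=1$ the local limits of (\ref{F}) were found by K\"osters \cite{Ko1,Ko2}, for real and complex entries, in the bulk and at the soft and hard edges. The work closest to ours is that of T.~Shcherbina \cite{Sh2}, who treated all $k$ for $\Sigma=I$ and complex entries with independent, identically distributed and symmetric real and imaginary parts. She showed that the limit is the Gaussian one times a factor depending on the fourth cumulant. This was proved in the bulk if $m/n\to c\ge1$, and at the soft edges if $m=cn+o(n^{1/3})$, $c>1$. For Gaussian entries there are duality formulas which allow a matrix parameter \cite{De,Fo}, and they were used to study finite rank deformations in \cite{DL2,FL}.

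We impose no condition on $m$ or $\Sigma$, so the local scale has to be defined intrinsically. Set $T(v)=v\Sigma(1-v\Sigma)^{-1}$. Given $\lambda_0\in\mathbb R\setminus\{0\}$, let $v_0=|v_0|e^{i\theta_0}$, $0\le\theta_0\le\pi$, and $T=T(v_0)$ satisfy
\begin{equation}\label{MP}
\lambda_0v_0=1+n^{-1}\tr T,\qquad \tr T^*T\le n .
\end{equation}
Such a point always exists. Indeed, for $\Im z<0$ the Marchenko--Pastur equation $zv=1+n^{-1}\tr T(v)$ has a solution with $\Im v>0$ \cite{MP,SB}. Dividing by $v$ and taking imaginary parts gives $\tr T(v)^*T(v)<n$. Hence $v$ stays bounded as $z\to\lambda_0$, and a limit point satisfies (\ref{MP}). The number $\rho=\pi^{-1}\Im v_0$ is the Marchenko--Pastur density of (\ref{H}) at $\lambda_0$.

The equation in (\ref{MP}) says that $v_0$ is a critical point of
\begin{equation}\label{w}
w(v)=v^{-n}e^{n\lambda_0v}\det(1-v\Sigma).
\end{equation}
Let $h$ be the largest number in $(0,1]$ such that $|w(v_0e^s)|\le e|w(v_0)|$ for all complex $s$ with $|s|\le h$. Put $\Lambda_0=\lambda_0I$ and
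\begin{equation}\label{eta}
\eta=\frac1{n|v_0|(h+\sin\theta_0)},\qquad
D_{2k}(\Lambda)=F_{2k}^G(\Lambda_0)\exp\Big\{n\Re v_0\sum_{j=1}^{2k}\Re(\lambda_j-\lambda_0)\Big\}.
\end{equation}
By the Cauchy estimates, $h=O(n^{-1/l})$ if the $l$-th derivative of $\log w(v_0e^s)$ at $s=0$ is of order $n$. So $\eta$ is at least of the usual order $n^{-1}$, $n^{-2/3}$ and $n^{-3/4}$ at regular bulk points, soft edges and cusps respectively. At the hard edge ($\Sigma=I$, $m=n$, $\lambda_0=n^{-2}$) we have $|v_0|=n$ and $\eta\ge n^{-2}/2$.

We prove two theorems.

\begin{theorem}\label{t1}
Let $k\ge1$ and $M>0$. There are $C$ and $n_0$, depending only on $k$, $M$ and $C_0$, with the following property. For all $n\ge n_0$, all $m$, $\Sigma$ and $\lambda_0\ne0$, and all complex $\lambda_j$ with $|\lambda_j-\lambda_0|\le M\eta$,
\[
|F_{2k}(\Lambda)-\widetilde F_{2k}(\Lambda)|\le Cn^{-1/2}D_{2k}(\Lambda),
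\]
where, with $t=\diag(t_1,\dots,t_m)$,
\begin{equation}\label{Ft}
\widetilde F_{2k}(\Lambda)=\exp\Big\{\frac1{2n}\sum_{\alpha=1}^m\kappa_\alpha\frac{\partial^2}{\partial t_\alpha^2}\Big\}
F^G_{2k}(\Lambda;t^{1/2}\Sigma t^{1/2})\Big|_{t=I}.
\end{equation}
\end{theorem}

The function differentiated in (\ref{Ft}) is a polynomial in $t$, so the series terminates.

\begin{theorem}\label{t2}
Set $R=(T^*T)^{1/2}$ and
\begin{equation}\label{q}
\varepsilon_n=\frac{1+\max_\alpha R_{\alpha\alpha}}{\sqrt n},\qquad
q_k=\frac1n\sum_{\alpha=1}^m\kappa_\alpha\Big(k^2|T_{\alpha\alpha}|^2+k(k-1)\Re\big[(T_{\alpha\alpha})^2\big]\Big).
\end{equation}
Under the conditions of Theorem \ref{t1} and with the same uniformity,
\[
|F_{2k}(\Lambda)-e^{q_k}F^G_{2k}(\Lambda)|\le C\varepsilon_n^{1/2}D_{2k}(\Lambda).
\]
In particular, $F_{2k}(\Lambda_0)/F^G_{2k}(\Lambda_0)=e^{q_k}+O(\varepsilon_n^{1/2})$.
\end{theorem}

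By (\ref{MP}) we always have $\varepsilon_n\le2$ and $|q_k|\le C$. Moreover, $\varepsilon_n\to0$ as soon as the distance from $v_0$ to the points $1/\sigma_p$ is much larger than $|v_0|n^{-1/2}$. This is so at regular bulk points, edges and cusps, and also for the critical spikes of \cite{BBP}. For $\Sigma=I$ we have $R\le\sqrt{n/m}$, so the error in Theorem \ref{t2} is $O(\min(m,n)^{-1/4})$ for every $\lambda_0\neq0$ and every ratio $m/n$.

In the bulk the Gaussian function can be evaluated as well.

\begin{corollary}\label{cor}
Let $n\to\infty$, and let $m,\Sigma,\lambda_0$ vary in any way such that $|n-\tr T^2|\sin^2\theta_0\to\infty$. Let $\lambda_j=\lambda_0+\xi_j/(n\rho)$ with $\xi_j\in[-M,M]$. Then
\begin{multline}\label{bulk}
\frac{F_{2k}(\Lambda)}{\prod_{j=1}^{2k}F_2(\lambda_j,\lambda_j)^{1/2}}
=\frac{\omega_k}{\omega_1^k}\Big(\frac{4n^2\sin^2\theta_0}{|n-\tr T^2|}\Big)^{gk(k-1)}\\
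\times\exp\Big\{\frac{2k(k-1)}n\sum_{\alpha=1}^m\kappa_\alpha(\Re T_{\alpha\alpha})^2\Big\}\big(\mathcal K(\xi)+o(1)\big),
\end{multline}
where
\[
\omega_k=\binom{2k}k\prod_{j=1}^k\frac{(gj)!}{(gk+gj)!},\qquad
\mathcal K(\xi)=\int\exp\Big\{i\pi\sum_{j=1}^{2k}\sum_{l=1}^k\xi_j\big(|U_{jl}|^2-|U_{j,k+l}|^2\big)\Big\}dU,
\]
and $dU$ is the Haar measure on the complex ($g=1$) or quaternion ($g=2$) unitary $2k\times2k$ matrices.
\end{corollary}

Let us compare this with \cite{Sh2}. There $g=1$, $\Sigma=I$, and $\kappa_\alpha=2\kappa_4$ in the notation of that paper. With $c=m/n$ we have in the bulk $\Re T=(\lambda_0-1-c)/(2c)$, and the base of the power in (\ref{bulk}) is $2\pi\sqrt c\,n\rho$. By the Harish-Chandra--Itzykson--Zuber formula, $(2\pi)^{k(k-1)}\omega_k\mathcal K(\xi)$ is the determinant of the sine kernel divided by two Vandermonde determinants. We thus recover \cite[Theorem 1]{Sh2}. At the soft edges $T=\pm c^{-1/2}$, and $e^{q_k-kq_1}=e^{4k(k-1)\kappa_4}$ is the factor of \cite[Theorem 2]{Sh2}. For general $\Sigma$ the factor depends on the eigenvectors of $\Sigma$, like the fourth cumulant term in the central limit theorem for linear statistics \cite{NY}.

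The example $m=1$, $\Sigma=1$ shows that the theorems are sharp in two respects. Here $\det(\lambda-H_n)=\lambda^{n-1}(\lambda-n^{-1}\sum_b|a_{1b}|^2)$. Let the entries be distributed as $a$, with fourth cumulant $\kappa$. For $\lambda_0=1+n^{-1/2}$,
\[
n^2\lambda_0^{4-4n}F_4(\Lambda_0)=1+6(g+\kappa)+3(g+\kappa)^2-4n^{-1/2}\E(|a|^2-1)^3+O(n^{-1}).
\]
The term of order $n^{-1/2}$ depends on the sixth moment, so the rate in Theorem \ref{t1} cannot be improved. For $\lambda_0=1$ we have $|T|^2=n$ and $q_1=\kappa$, whereas $F_2(\Lambda_0)/F_2^G(\Lambda_0)=1+\kappa/g$. So the factor $e^{q_k}$ can be wrong if $\varepsilon_n\not\to0$. This reflects the known non-universality of outliers created by localized spikes \cite{CDF}.

As in \cite{Sh2}, the order is fixed and all the points $\lambda_j$ lie in one local window. We do not treat several distant windows or non-integer powers.

Section 2 contains an integral representation for $F_{2k}$. Its starting point, Grassmann integration followed by bosonization, is taken from \cite{Sh2}. To control the non-Gaussian terms we realize the Grassmann variables as bounded operators, an idea due to Osterwalder and Schrader \cite{OS} (see also \cite{ABDG}). In Section 3 we reduce both theorems to matching upper and lower bounds for the Gaussian integral. These bounds are proved in Section 4 for the bulk and in Section 5 for all other points.

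Throughout, $K=2k$, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\Delta$ is the Vandermonde determinant. The eigenvalues of $T$ are $T_p=v_0\sigma_p/(1-v_0\sigma_p)$. The letters $C,c$ stand for positive constants whose values may change. Both theorems are invariant under $(\Sigma,\Lambda,\lambda_0,v_0)\to(r\Sigma,r\Lambda,r\lambda_0,v_0/r)$ for real $r\ne0$, and under $v_0\to\bar v_0$. Hence we assume from now on that
\[
v_0=e^{i\theta_0},\qquad 0\le\theta_0\le\pi/2 .
\]

\section{The integral representation}

We need a majorant of $|w|$ which has no zeros. Let $\ell(x)=\log x$ for $x\ge1/4$, and continue $\ell$ to $[0,1/4]$ by its tangent line. Then $\ell$ is concave, $\log x\le\ell(x)\le x-1$, and $e^{\ell(x)/2}>0.3$. Put
\begin{equation}\label{what}
\widehat w(v)=|v|^{-n}e^{n\lambda_0\Re v}\prod_{p=1}^m|1-v_0\sigma_p|\exp\Big\{\frac12\ell\Big(\frac{|1-v\sigma_p|^2}{|1-v_0\sigma_p|^2}\Big)\Big\}.
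\end{equation}
For $\mathbf v=(v_1,\dots,v_K)$ let $d(\mathbf v)$ be the minimum of $\max_j|v_j-v_j^0|$ over all $(v^0_1,\dots,v^0_K)$ with $k$ entries equal to $v_0$ and $k$ entries equal to $\bar v_0$. With $dU$ as in Corollary \ref{cor}, define
\begin{equation}\label{I}
\begin{split}
I_\Lambda[\cR]&=\frac{(g!)^K}{(gK)!}\oint_{\Gamma^K}\mathcal H(\mathbf v)\,\cR(\mathbf v)\prod_{j\ne l}\Big(1-\frac{v_j}{v_l}\Big)^g\prod_{j=1}^K\frac{dv_j}{2\pi iv_j},\\
\mathcal H(\mathbf v)&=\int\exp\Big\{n\sum_{j,l}(\lambda_j-\lambda_0)v_l|U_{jl}|^2\Big\}dU .
\end{split}
\end{equation}
Here $\cR$ is holomorphic in $(\mathbb C\setminus\{0\})^K$, and $\Gamma$ is any contour winding once around $0$. The aim of this section is the following statement.

\begin{proposition}\label{p1}
Let $\cR^G(\mathbf v)=\prod_jw(v_j)$ and $c_n=\prod_{j=0}^{K-1}(n+gj)!/(gj)!$. There are functions $\cR,\widetilde\cR$, holomorphic in $(\mathbb C\setminus\{0\})^K$, such that for all $\Lambda$
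\begin{equation}\label{rep}
F_{2k}=\frac{c_n}{n^{nK}}I_\Lambda[\cR],\qquad
\widetilde F_{2k}=\frac{c_n}{n^{nK}}I_\Lambda[\widetilde\cR],\qquad
F^G_{2k}=\frac{c_n}{n^{nK}}I_\Lambda[\cR^G].
\end{equation}
If $n\ge n_0$ and $1/3\le|v_j|\le3$, then
\begin{align}
|\cR-\widetilde\cR|&\le Cn^{-1/2}\prod_j\widehat w(v_j),\label{e1}\\
|\widetilde\cR-e^{q_k}\cR^G|&\le C\varepsilon_n^{1/2}\big(1+d(\mathbf v)\|T(1+T)\|_2^{1/2}\big)\prod_j\widehat w(v_j),\label{e2}
\end{align}
where $C$ and $n_0$ depend only on $k$ and $C_0$.
\end{proposition}

\subsection{Grassmann integration}

We use anticommuting variables $\phi_b^j,\bar\phi_b^j$ and $\psi_\alpha^j,\bar\psi_\alpha^j$, where $j\le K$, $b\le n$, $\alpha\le m$. The Berezin integral is normalized by $\int e^{\bar\phi Y\phi}d\phi=\det Y$. Let $\mathfrak A$ be the algebra generated by the $\psi$ and $\bar\psi$, and write $\varrho_\alpha^j=\bar\psi_\alpha^j\psi_\alpha^j$.

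For $m\times m$ matrices $C_1,\dots,C_K$ the Gaussian functional $\langle\cdot\rangle_{(C_j)}$ on $\mathfrak A$ is defined by the Wick rule, with $\langle1\rangle=1$, $\langle\bar\psi^j_\gamma\psi^j_\alpha\rangle=(C_j)_{\alpha\gamma}$, and no other pairings. For odd elements $\zeta^j_\alpha,\bar\zeta^j_\alpha$ built from the $\phi,\bar\phi$ and for diagonal $t$ we have
\begin{equation}\label{wick}
\Big\langle e^{\sum_j(\bar\zeta^j\psi^j+\bar\psi^j\zeta^j)}\Big\rangle=e^{-\sum_j\bar\zeta^jC_j\zeta^j},\qquad
\Big\langle e^{-\sum_{j,\alpha}t_\alpha\varrho_\alpha^j}\Big\rangle=\prod_j\det(1-tC_j).
\end{equation}
For $f\in\mathfrak A$ set
\begin{equation}\label{L}
\cL(f)=\Big\langle e^{-\sum_{j,\alpha}\varrho^j_\alpha}f\Big\rangle_{(v_j\Sigma)},\qquad
\cR_f(\mathbf v)=\cL(f)\prod_jv_j^{-n}e^{n\lambda_0v_j}.
\end{equation}
Then $\cL(f)$ is a polynomial in $\mathbf v$, and $\cR_1=\cR^G$. Write $\Sigma=O\diag(\sigma_p)O^*$ with unitary $O$, and put $\psi^j=O\chi^j$, $\bar\psi^j=\bar O\bar\chi^j$. In these generators $\cL$ is the product over the pairs $(j,p)$ of the functionals
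\begin{equation}\label{prod}
1\mapsto1-v_j\sigma_p,\qquad \bar\chi_p^j\chi_p^j\mapsto v_j\sigma_p,\qquad \chi_p^j,\ \bar\chi_p^j\mapsto0 .
\end{equation}
In particular, $\cL=\cL(1)\langle\cdot\rangle_{(T(v_j))}$ whenever $\cL(1)\ne0$.

The following notation lets us treat both symmetry classes together. In the complex case $\cJ^{\mathbb C}$ is the space of complex $K\times K$ matrices, $\cU=U(K)$, and $Y[\phi]=\sum_{j,l}\bar\phi^jY_{jl}\phi^l$.

In the real case let $J=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$. Then $\cJ^{\mathbb C}$ is the space of complex $2K\times2K$ matrices $Y$ with $JY$ antisymmetric, and $\cU$ is the group of unitary $U$ with $U^{\mathsf T}JU=J$. We put $Y[\phi]=\frac12\Phi^{\mathsf T}JY\Phi$, where $\Phi$ is the column $(\phi,\bar\phi)$. These matrices are regarded as self-dual quaternion $K\times K$ matrices. Thus a diagonal matrix $y$ means $y\oplus y$, and $\tr$ and $\det$ count each double eigenvalue once.

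In both cases $\int e^{Y[\phi]}d\phi=\det Y$. Let $\cJ$ and $\cS$ be the sets of hermitian and of unitary elements of $\cJ^{\mathbb C}$, and let $dV$ be the invariant probability measure on $\cS$. Under $dV$ we have $V=U\diag(\mathbf v)U^{-1}$, where $U$ is Haar distributed on $\cU$ and $\mathbf v$ has the law
\begin{equation}\label{weyl}
\frac{(g!)^K}{(gK)!}\prod_{j\ne l}\Big(1-\frac{v_j}{v_l}\Big)^g\prod_j\frac{dv_j}{2\pi iv_j},\qquad |v_j|=1 .
\end{equation}
For integers $\nu_1\ge\dots\ge\nu_K\ge\nu_{K+1}=0$ let $\pi_\nu(Y)=\prod_j(\det Y_{[j]})^{\nu_j-\nu_{j+1}}$, where $Y_{[j]}$ is the leading $j\times j$ block. We use the following known facts.

\begin{lemma}[{\cite[Chapters VII and XI]{FK}}]\label{l1}
Let $W$ be a random positive definite element of $\cJ$ with density proportional to $e^{-\tr W}$. For a polynomial $P$ on $\cJ^{\mathbb C}$ put $P^\sharp(V)=\E P(V^{-1/2}WV^{-1/2})$. Then $P^\sharp$ is a polynomial in the entries of $V^{-1}$, and
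\begin{equation}\label{bos}
P(Y)=\int_{\cS}e^{\tr YV}P^\sharp(V)\,dV .
\end{equation}
Moreover, $\pi_\nu^\sharp(V)=c_\nu\pi_\nu(V^{-1})$, where $c_\nu=\prod_{j=1}^K(\nu_j+g(K-j))!/(g(K-j))!$. The averages $\varphi_\nu(Y)=\int_{\cU}\pi_\nu(UYU^{-1})dU$ form a basis of the symmetric polynomials in the eigenvalues of $Y$.
\end{lemma}

Formula (\ref{bos}) is a form of fermionic bosonization \cite{LSZ}. For $g=1$ and $P=\det^l$ it is \cite[Lemma 1]{Sh2}. Being a polynomial identity, it remains valid when the entries of $Y$ are even Grassmann elements. Note that $c_n=c_{(n,\dots,n)}=\E(\det W)^n$.

\subsection{Exact integral representation for $F_{2k}$}

Put $Z=\diag(z_j)=n\Lambda$, $x_{\alpha b}=\sum_j\bar\psi_\alpha^j\phi_b^j$ and $y_{\alpha b}=\sum_j\bar\phi_b^j\psi_\alpha^j$. Let $\langle\cdot\rangle_\Sigma$ be the Gaussian functional with all $C_j=\Sigma$. By (\ref{wick}),
\[
\prod_j\det(z_j-A^*\Sigma A)=\Big\langle\int\exp\Big\{\sum_bZ[\phi_b]+\sum_{\alpha,b}(a_{\alpha b}x_{\alpha b}+\bar a_{\alpha b}y_{\alpha b})\Big\}d\phi\Big\rangle_\Sigma .
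\]
The elements $x_{\alpha b},y_{\alpha b}$ commute, and for fixed $b$ any product of more than $2K=4k$ of them vanishes. Hence the expectation involves only the moments in (\ref{mom}). The cumulant expansion gives
\[
\sum_\alpha\log\E\, e^{a_{\alpha b}x_{\alpha b}+\bar a_{\alpha b}y_{\alpha b}}=-B[\phi_b]+\mathcal V_b,\qquad \mathcal V_b=\sum_{s=3}^{2K}\mathcal V_{b,s},
\]
where $\mathcal V_{b,s}$ collects the cumulants of order $s$.

In the complex case the second order term is $\sum_\alpha x_{\alpha b}y_{\alpha b}$, so $B_{jl}=-\sum_\alpha\psi^j_\alpha\bar\psi^l_\alpha$. In the real case it is $\frac12\sum_\alpha(x_{\alpha b}+y_{\alpha b})^2$, so $B=-\sum_\alpha\Psi_\alpha\Psi_\alpha^{\mathsf T}J$, where $\Psi_\alpha$ is the column $(\psi_\alpha,\bar\psi_\alpha)$. In both cases $\tr BV=\sum_\alpha V[\psi_\alpha]$ for $V\in\cJ^{\mathbb C}$.

Set $P_b(Y,\psi)=\int e^{Y[\phi_b]+\mathcal V_b}d\phi_b$. Then $n^{nK}F_{2k}=\langle\prod_bP_b(Z-B,\psi)\rangle_\Sigma$, and (\ref{bos}) gives
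\begin{equation}\label{ex}
n^{nK}F_{2k}=\int_\cS e^{\tr ZV}\Big\langle e^{-\sum_\alpha V[\psi_\alpha]}\,\E\prod_bP_b(V^{-1/2}WV^{-1/2},\psi)\Big\rangle_\Sigma dV .
\end{equation}
The group $\cU$ acts on the upper indices of $\phi$ and $\psi$ simultaneously (on $\Phi$ and $\Psi$ in the real case). This action preserves $d\phi_b$, $\mathcal V_b$ and $\langle\cdot\rangle_\Sigma$. In the real case this follows from $x_{\alpha b}+y_{\alpha b}=\Psi_\alpha^{\mathsf T}J\Phi_b$ and $\langle\Psi_\alpha\Psi_\gamma^{\mathsf T}\rangle_\Sigma=\Sigma_{\alpha\gamma}J$. So the bracket in (\ref{ex}) depends only on the eigenvalues of $V$.

For $V=\diag(\mathbf v)$, rescaling $\phi^j_b$ and $\bar\phi^j_b$ by $v_j^{1/2}$ gives
\[
P_b(V^{-1/2}WV^{-1/2},\psi)=(\det V)^{-1}P_b(W,V^{1/2}\psi),
\]
where $V^{1/2}\psi$ stands for the variables $v_j^{1/2}\psi^j$, $v_j^{1/2}\bar\psi^j$. These have covariances $v_j\Sigma$. Hence the bracket equals $c_n(\det V)^{-n}\cL(\mathcal X)$, where
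\begin{equation}\label{X}
\mathcal X=c_n^{-1}\E\prod_{b=1}^nP_b(W,\psi)\in\mathfrak A .
\end{equation}
By (\ref{weyl}), this proves the first formula in (\ref{rep}) with $\cR=\cR_{\mathcal X}$.

For Gaussian entries $\mathcal V_b=0$ and $\mathcal X=1$, which proves the third formula. If $\Sigma$ is replaced by $t^{1/2}\Sigma t^{1/2}$, then $\cL(1)$ in that formula is replaced by
\[
\prod_j\det(1-v_jt\Sigma)=\cL\Big(e^{-\sum_{j,\alpha}(t_\alpha-1)\varrho_\alpha^j}\Big).
\]
Since $(\varrho^j_\alpha)^2=0$, the second formula in (\ref{rep}) follows with
\begin{equation}\label{Q}
\widetilde\cR=\cR_{\exp\cQ},\qquad \cQ=\frac1n\sum_\alpha\kappa_\alpha\sum_{j<l}\varrho_\alpha^j\varrho_\alpha^l .
\end{equation}

We shall also need a Gaussian formula with determinants of different sizes. Let $G_N$ consist of the first $N$ columns of a Gaussian matrix with $m$ rows. If the column $b$ is present only in the first $j$ determinants, the integral over $\phi_b$ gives $\det(Z-B)_{[j]}$. Therefore
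\begin{equation}\label{nest}
\begin{split}
\E\prod_j\det(z_j-G_{\nu_j}^*\Sigma G_{\nu_j})&=\langle\pi_\nu(Z-B)\rangle_\Sigma\\
&=c_\nu\int_\cS e^{\tr ZV}\pi_\nu(V^{-1})\prod_j\det(1-v_j\Sigma)\,dV .
\end{split}
\end{equation}

\subsection{Asymptotic integral representation for $F_{2k}$}

Let $\mathsf c_p^j,\mathsf d_p^j$ be the annihilation operators of $2Km$ independent fermionic modes. They anticommute with each other, so the rule
\[
\chi_p^j\mapsto5|T_p|^{1/2}\mathsf c_p^j,\qquad \bar\chi_p^j\mapsto5|T_p|^{1/2}\mathsf d_p^j
\]
defines a representation of $\mathfrak A$ on the Fock space. For $f\in\mathfrak A$ we denote by $\|f\|$ the norm of its image, and by $f^*$ the adjoint of its image. The norm of a linear combination of annihilation operators is the Euclidean norm of its coefficients. Hence, with $r_\alpha=R_{\alpha\alpha}$,
\begin{equation}\label{norms}
\|\psi_\alpha^j\|=\|\bar\psi_\alpha^j\|=5r_\alpha^{1/2},\qquad \sum_\alpha r_\alpha^2\le\|R\|_2^2=\|T\|_2^2\le n .
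\end{equation}
In particular, $\|\cQ\|\le C$. The estimates of Proposition \ref{p1} follow from the next three lemmas.

\begin{lemma}\label{l2}
If $0<|v_j|\le3$, then $|\cR_f(\mathbf v)|\le\|f\|\prod_j\widehat w(v_j)$ for every $f\in\mathfrak A$.
\end{lemma}

\begin{lemma}\label{l3}
For $n\ge n_0$ we have $\|\mathcal X-e^\cQ\|\le Cn^{-1/2}$.
\end{lemma}

\begin{lemma}\label{l4}
The function $\widetilde\cR=\cR_{\exp\cQ}$ satisfies (\ref{e2}).
\end{lemma}

\subsection{Proofs of Lemmas \ref{l2}, \ref{l3}, \ref{l4}}

\begin{proof}[Proof of Lemma \ref{l2}]
Consider one pair of modes $\mathsf c,\mathsf d$. The operator $\mathsf{dc}$ vanishes on the odd subspace of their Fock space. On the two-dimensional even subspace it is an off-diagonal matrix unit.

Given $x,y\in\mathbb C$, there is a matrix $\tau$, supported on the even subspace, with $\tr\tau=x$ and $\tr(\tau\mathsf{dc})=y$, whose trace norm is $\max(|x|,2|y|)$. Indeed, take $e^{i\arg x}$ times a hermitian matrix with diagonal entries $|x|/2$ and suitable off-diagonal entries of modulus $|y|$. The eigenvalues of this hermitian matrix are $|x|/2\pm|y|$.

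For the pair $(j,p)$ choose $x=1-v_j\sigma_p$ and $y=v_j\sigma_p/(25|T_p|)$, with $y=0$ if $\sigma_p=0$. By (\ref{prod}), $\cL(f)$ is the trace of the image of $f$ against $\bigotimes_{j,p}\tau_{jp}$. Here a monomial containing exactly one generator of some pair changes the parity of that pair, and so gives zero, as it should. Since $2|y|\le0.24|1-v_0\sigma_p|$,
\[
|\cL(f)|\le\|f\|\prod_{j,p}\max\big(|1-v_j\sigma_p|,\ 0.24|1-v_0\sigma_p|\big).
\]
The lemma now follows from (\ref{what}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
The coefficient in $\mathcal V_{b,s}$ of a monomial in $\phi_b,\bar\phi_b$ has the form $\Theta=\sum_\alpha u_\alpha\vartheta_\alpha$. Here $|u_\alpha|\le C$, and $\vartheta_\alpha$ is a product of $s$ distinct variables out of $\psi_\alpha^1,\dots,\psi_\alpha^K,\bar\psi_\alpha^1,\dots,\bar\psi_\alpha^K$, chosen in the same way for all $\alpha$. We claim that
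\begin{equation}\label{theta}
\|\Theta\|\le Cn^{s/4}.
\end{equation}
For $s\ge4$ this follows from (\ref{norms}), since $\sum r_\alpha^{s/2}\le(\sum r_\alpha^2)^{s/4}$.

For $s=3$ we use that $\Theta$ is odd. The anticommutator of $\psi^j_\alpha$ with $(\psi^j_\gamma)^*$ is a scalar of modulus $25|R_{\alpha\gamma}|$, and the same holds for $\bar\psi^j$. All other anticommutators between a variable and an adjoint vanish. Moving the three factors of $\vartheta_\alpha$ through $\vartheta_\gamma^*$, we get $\|\vartheta_\alpha\vartheta_\gamma^*+\vartheta_\gamma^*\vartheta_\alpha\|\le C|R_{\alpha\gamma}|r_\alpha r_\gamma$. Thus
\[
\|\Theta\|^2\le\|\Theta\Theta^*+\Theta^*\Theta\|\le C\|R\|_2\sum_\alpha r_\alpha^2\le Cn^{3/2},
\]
and (\ref{theta}) is proved. It follows that the coefficient in $e^{\mathcal V_b}$ of any $\phi$-monomial of degree $s$ also has norm at most $Cn^{s/4}$.

Let $y_1,\dots,y_K$ be the eigenvalues of $W/n$. The integral of a $\phi$-monomial of degree $s$ against $e^{W[\phi]}$ vanishes for odd $s$. For even $s$, diagonalizing $W$ by an element of $\cU$ shows that it is at most $Cn^{K-s/2}\prod_j(1+y_j)$ in modulus. So only the degrees $0,4,6,\dots$ contribute to $P_b$, and
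\begin{equation}\label{Pb}
\|P_b(W,\psi)\|\le n^K\Big(\prod_jy_j+\frac Cn\prod_j(1+y_j)\Big).
\end{equation}
The part of degree $4$ comes from $\mathcal V_{b,4}$ alone. After division by $\det W$ it is a quadratic form in the entries of $W^{-1}$ whose coefficients have norm $O(n)$. The identity
\[
\int e^{nI[\phi_b]+sx_{\alpha b}+ty_{\alpha b}}d\phi_b=\prod_j(n-st\varrho_\alpha^j)
\]
shows that at $W=nI$ only the terms $\frac14\kappa_{\alpha b}x_{\alpha b}^2y_{\alpha b}^2$ of $\mathcal V_{b,4}$ contribute. The value of the quadratic form there is $\cQ_b=n^{-2}\sum_\alpha\kappa_{\alpha b}\sum_{j<l}\varrho_\alpha^j\varrho_\alpha^l$. Note that $\|\cQ_b\|\le C/n$ and $\sum_b\cQ_b=\cQ$.

Put $\zeta=\max_j|y_j-1|$. For $\zeta\le1/2$ we obtain $P_b/\det W=1+\cQ_b+O(\zeta n^{-1}+n^{-3/2})$ in norm. All these elements commute, so
\begin{equation}\label{good}
\Big\|(\det W)^{-n}\prod_bP_b-e^\cQ\Big\|\le C(\zeta+n^{-1/2}).
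\end{equation}
By (\ref{X}), $\mathcal X$ is the average of $(\det W)^{-n}\prod_bP_b$ over a law under which $y$ has density proportional to $\Delta(y)^{2g}\prod_j(y_je^{-y_j})^n$. By the Laplace method, the mean of $\zeta$ is $O(n^{-1/2})$, and the integral of this unnormalized density is at least $n^{-C}e^{-nK}$.

It remains to treat $\zeta>1/2$. The functions
\[
\Omega_n(y)=\Big(\prod_jy_j+\frac Cn\prod_j(1+y_j)\Big)e^{-\sum_jy_j}
\]
converge to $\prod_jy_je^{-y_j}$ uniformly on $[0,\infty)^K$. Hence $\Omega_n\le e^{-K-c}$ on $\{\zeta>1/2\}$ for large $n$. Also $\int\Omega_n\Delta^{2g}dy\le C$. By (\ref{Pb}), the contribution of this set to $\mathcal X$ has norm at most $Cn^Ce^{-cn}$. The probability of this set obeys the same bound. Together with (\ref{good}) this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Let $(v_j^0)$ attain the minimum in the definition of $d(\mathbf v)$. Put $T^j=T(v_j^0)$, which is either $T$ or $T^*$. Then $q_k=n^{-1}\sum_\alpha\kappa_\alpha\sum_{j<l}T^j_{\alpha\alpha}T^l_{\alpha\alpha}$, and
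\begin{gather*}
e^\cQ-e^{q_k}=\int_0^1e^{(1-t)q_k}(\cQ-q_k)e^{t\cQ}dt,\\
\cQ-q_k=\frac1n\sum_\alpha\kappa_\alpha\sum_{j<l}\Big[(\varrho_\alpha^j-T^j_{\alpha\alpha})\varrho_\alpha^l+(\varrho_\alpha^l-T^l_{\alpha\alpha})T^j_{\alpha\alpha}\Big].
\end{gather*}
So it suffices to estimate $n^{-1}\sum_\alpha\kappa_\alpha\cL((\varrho_\alpha^j-T^j_{\alpha\alpha})u_\alpha)$ for fixed $j$. Here $u_\alpha$ is $\varrho^l_\alpha e^{t\cQ}$ or $T^l_{\alpha\alpha}e^{t\cQ}$, with $l\ne j$. Let $\partial_\gamma$ be the left derivative in $\bar\psi_\gamma^j$. By (\ref{Q}) and (\ref{norms}),
\[
\|u_\alpha\|\le Cr_\alpha,\qquad\|\partial_\gamma u_\alpha\|\le Cn^{-1}r_\alpha r_\gamma^{3/2}.
\]

The Wick rule gives $\cL(\psi^j_\alpha f)=-\sum_\gamma T(v_j)_{\alpha\gamma}\cL(\partial_\gamma f)$. With $s=1-v_j^0/v_j$ we have the identity $(1-s(1+T^j))T(v_j)=T^j$. Therefore
\[
\cL(\psi_\alpha^jf)=s\,\cL\big(((1+T^j)\psi^j)_\alpha f\big)-\sum_\gamma T^j_{\alpha\gamma}\cL(\partial_\gamma f).
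\]
By continuity this holds also when $\cL(1)=0$. Taking $f=-\bar\psi^j_\alpha u_\alpha$, we get
\begin{equation}\label{ibp}
\cL\big((\varrho_\alpha^j-T^j_{\alpha\alpha})u_\alpha\big)
=\cL\Big(s\,\bar\psi_\alpha^j((1+T^j)\psi^j)_\alpha u_\alpha-\sum_\gamma T^j_{\alpha\gamma}\bar\psi_\alpha^j\partial_\gamma u_\alpha\Big).
\end{equation}

We multiply (\ref{ibp}) by $\kappa_\alpha/n$, sum over $\alpha$, and apply Lemma \ref{l2}. Let $r=\max_\alpha r_\alpha$. The second terms have total norm at most
\[
\frac C{n^2}\sum_{\alpha,\gamma}|T^j_{\alpha\gamma}|r_\alpha^{3/2}r_\gamma^{3/2}\le\frac C{n^2}\|T\|_2\sum_\alpha r_\alpha^3\le\frac{Cr}{\sqrt n}\le C\varepsilon_n^{1/2}.
\]
Put $N=R(1+T)^*(1+T)$, so that $\|((1+T^j)\psi^j)_\alpha\|=5N_{\alpha\alpha}^{1/2}$. Since $|s|\le3d(\mathbf v)$, the first terms have total norm at most
\[
\frac{Cd(\mathbf v)}n\sum_\alpha r_\alpha^{3/2}N_{\alpha\alpha}^{1/2}\le\frac{Cd(\mathbf v)}{\sqrt n}\Big(\sum_\alpha r_\alpha N_{\alpha\alpha}\Big)^{1/2}.
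\]
Split $N=N'+N''$ according to whether $|T_p|\le1$ or $|T_p|>1$. Then $\|N'\|_2\le2\|T(1+T)\|_2$ and $\tr N''\le2\|T\|_2\|T(1+T)\|_2$. Hence
\[
\sum_\alpha r_\alpha N_{\alpha\alpha}\le\sqrt n\,\|N'\|_2+r\tr N''\le2n\varepsilon_n\|T(1+T)\|_2,
\]
and (\ref{e2}) follows.
\end{proof}

\section{The saddle point}

We first collect the properties of $w$ which hold for every $\Sigma$. Put
\[
f_n(z)=w(v_0e^{hz})/w(v_0).
\]
Then $f_n(0)=1$, $f_n'(0)=0$ and $(\log f_n)''(0)=h^2(n-\tr T^2)$. Also $\max_{|z|\le1}|f_n|\le e$, with equality if $h<1$.

\begin{lemma}\label{l5}
There are absolute constants $c_0,C$ such that the following holds.

(i) For each $r>0$, $\log\widehat w(re^{i\theta})$ is a concave function of $\cos\theta$. On the unit circle $\widehat w\le\widehat w(v_0)=|w(v_0)|$.

(ii) For $|z|\le c_0$ we have $|f_n(z)-1|\le1/2$ and $\widehat w(v_0e^{hz})=|w(v_0e^{hz})|$. Moreover, $\|T(1+T)\|_2\le Ch^{-2}$.

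(iii) There is a function $S$, holomorphic and without zeros for $\Im v>0$, such that $|S'(v)/S(v)|\le1/\Im v$ and
\begin{equation}\label{S}
(\log f_n)'(z)=-4h\sinh(hz/2)\sinh(hz/2+i\theta_0)\,S(v_0e^{hz}).
\end{equation}
\end{lemma}

\begin{proof}
(i) Concavity holds because $|1-re^{i\theta}\sigma_p|^2$ is an affine function of $\cos\theta$. Let $\delta=n-\sum_p|T_p|^2\ge0$. The equation in (\ref{MP}) can be written as
\[
n\lambda_0=\sum_p\frac{\sigma_p}{|1-v_0\sigma_p|^2}+\delta\bar v_0 .
\]
Hence either $\delta=0$ or $v_0=1$. With $X_p=2\sigma_p(\cos\theta_0-\cos\theta)/|1-v_0\sigma_p|^2$ we obtain
\begin{equation}\label{circ}
\log\frac{\widehat w(e^{i\theta})}{|w(v_0)|}=-\delta(1-\cos\theta)-\frac12\sum_p\big(X_p-\ell(1+X_p)\big),
\end{equation}
and every term on the right is non-positive.

(ii) The Schwarz lemma gives $|f_n-1|\le(e+1)|z|\le1/2$ for $|z|\le1/10$. So the zeros $1/\sigma_p$ of $w$ are at distance at least $ch$ from $v_0$, that is, $|T_p|\le C/h$. Since $(1-v\sigma_p)/(1-v_0\sigma_p)=1-(v/v_0-1)T_p$, these ratios have modulus at least $1/2$ for $v=v_0e^{hz}$, $|z|\le c_0$. There $\widehat w=|w|$.

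Now take $\theta=\theta_0+h/10$ in (\ref{circ}). The left side is at least $-\log2$. Hence the $X_p$ are bounded, and then $\sum X_p^2\le C$. Since $|X_p|\ge ch^2|T_p(1+T_p)|$, the last claim follows.

(iii) Put
\[
S(v)=\frac{\delta v}{1-v}+\sum_p\frac{|T_p|^2v}{1-v\sigma_p}.
\]
This function maps the upper half-plane into itself. The Schwarz--Pick lemma gives $|S'|\le\Im S/\Im v\le|S|/\Im v$. Consider the rational function
\[
\frac{vw'(v)}{w(v)}+(v^2-2v\cos\theta_0+1)\frac{S(v)}v,\qquad\text{where}\quad \frac{vw'(v)}{w(v)}=n\lambda_0v-n-\tr T(v).
\]
The quadratic factor equals $|T_p|^{-2}$ at $v=1/\sigma_p$, and it equals $(1-v)^2$ if $\delta>0$. So all poles cancel, and the function is a polynomial of degree at most one. It vanishes at $0$ and at $v_0$, hence identically. This is (\ref{S}).
\end{proof}

The natural size of the Gaussian integral is
\[
\cN=|w(v_0)|^{2k}\,h^{2k+2gk(k-1)}(h+\theta_0)^{2gk^2}.
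\]

\begin{proposition}\label{p2}
Every sequence $(n,m,\Sigma,\lambda_0)$ with $n\to\infty$ has a subsequence along which there are contours $\Gamma\subset\{1/3\le|v|\le3\}$, winding once around $0$, such that for each fixed $L$
\begin{equation}\label{up}
\int_{\Gamma^K}\Big(1+\frac{d(\mathbf v)}h\Big)\exp\Big\{\frac{L\max_j|v_j-\cos\theta_0|}{h+\sin\theta_0}\Big\}|\Delta(\mathbf v)|^{2g}\prod_j\widehat w(v_j)|dv_j|=O(\cN),
\end{equation}
and along which
\begin{equation}\label{low}
\liminf\cN^{-1}I_{\Lambda_0}[\cR^G]>0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Suppose that one of the theorems fails. Then there is a sequence of ensembles and of points $\lambda_0,\Lambda$, with $n\to\infty$, along which the left side divided by $n^{-1/2}D_{2k}$, respectively by $\varepsilon_n^{1/2}D_{2k}$, tends to infinity. Pass to a subsequence with fixed $g$ as in Proposition \ref{p2}, and use its contours in (\ref{I}). Since $\sum_l|U_{jl}|^2=1$,
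\[
|\mathcal H(\mathbf v)|\le\frac{D_{2k}(\Lambda)}{F^G_{2k}(\Lambda_0)}\exp\Big\{\frac{KM\max_j|v_j-\cos\theta_0|}{h+\sin\theta_0}\Big\}.
\]
By Lemma \ref{l5}(ii), the bracket in (\ref{e2}) is at most $C(1+d(\mathbf v)/h)$. So Proposition \ref{p1} and (\ref{up}) show that the ratio in question is $O(\cN/I_{\Lambda_0}[\cR^G])$. By (\ref{low}) it is bounded, which is a contradiction.
\end{proof}

It remains to prove Proposition \ref{p2}. After passing to a subsequence we are in one of three cases:
\[
\text{(B)}\ \ \theta_0/h\to\infty;\qquad \text{(S)}\ \ h\to0,\ \theta_0=O(h);\qquad \text{(H)}\ \ h\ge c>0 .
\]
Case (B) is the bulk. Case (S) contains soft edges, cusps, outliers and points outside the spectrum. Case (H) contains the hard edge. In the next two sections we pass to further subsequences freely, and the constants may depend on the sequence.

\section{Asymptotic analysis in the bulk of the spectrum}

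Assume (B). Then $h\to0$. By Lemma \ref{l5}(iii), $S(v_0e^{hz})/S(v_0)\to1$ locally uniformly in $z\in\mathbb C$. So (\ref{S}) gives $(\log f_n)'(z)=2b_nz(1+o(1))$, where $2b_n=h^2(n-\tr T^2)$. Since $\max_{|z|\le1}|f_n|=e$, we have $|b_n|\to1$. Thus we may assume that, locally uniformly,
\[
f_n(z)\to e^{bz^2},\qquad|b|=1 .
\]
By Lemma \ref{l5}(i), $\Re b\ge0$. Also $|T_p|\le1/\sin\theta_0=o(1/h)$. Hence $\widehat w=|w|$ at $v_0e^{hz}$ for bounded $z$ and large $n$.

Let $z_*=ie^{-i\arg(b)/2}$, so that $bz_*^2=-1$ and $\Im z_*>0$. The upper half of $\Gamma$ is the image under $z\mapsto v_0e^{hz}$ of a path with three pieces. The path goes vertically up to $-z_*$, then along the segment to $z_*$, and then vertically up again. It begins and ends where its image meets the real axis. The lower half of $\Gamma$ is the mirror image of the upper half.

The vertical pieces are mapped to arcs of circles centered at $0$. At $\pm z_*$ the derivative of $\log|f_n|$ in $\Im z$ tends to $\mp2\Im z_*$. The corresponding angles are $\theta_\pm=\theta_0(1+o(1))$. So at these points the derivative of $\log\widehat w$ in $\cos\theta$ has sign $\pm$ and is of order $(h\theta_0)^{-1}$. By Lemma \ref{l5}(i), $\log\widehat w$ lies below its tangent line. Since $|\cos\theta-\cos\theta_\pm|\ge c\theta_0|\theta-\theta_\pm|$ for $\theta\in[0,\pi]$, we obtain on the whole path
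\begin{equation}\label{decB}
\widehat w(v_0e^{hz})\le C|w(v_0)|e^{-c|z|}.
\end{equation}

Consider the part of $\Gamma^K$ where $k+s$ variables lie in the upper half and $k-s$ in the lower half. Write $v_j$ or $\bar v_j$ as $v_0e^{hz_j}$, and let $|z|=\max_j|z_j|$. Then $|v_j-v_l|\le Ch|z|$ for two variables in the same half, and $|v_j-v_l|\le C\theta_0(1+|z|)$ for each of the $k^2-s^2$ other pairs. The exponential in (\ref{up}) is at most $Ce^{o(1)|z|}$. Finally, $d(\mathbf v)\le Ch|z|$ if $s=0$, and $d(\mathbf v)\le C\theta_0(1+|z|)$ otherwise.

By (\ref{decB}), this part contributes to (\ref{up}) at most $C\cN$ if $s=0$, and at most $C\cN(h/\theta_0)^{2gs^2-1}=o(\cN)$ if $s\ne0$. This proves (\ref{up}).

Now let $\lambda_j=\lambda_0+\xi_j/(n\rho)$ with $\xi_j\in[-M,M]$. Up to $o(\cN)$, only the $\binom{2k}k$ equal terms with $s=0$ contribute to $e^{-n\cos\theta_0\sum_j(\lambda_j-\lambda_0)}I_\Lambda[\cR^G]$. In these terms $(v_j-\cos\theta_0)/\sin\theta_0\to\pm i$ for fixed $z_j$, and so $e^{-n\cos\theta_0\sum_j(\lambda_j-\lambda_0)}\mathcal H(\mathbf v)\to\mathcal K(\xi)$. The pairs from different halves give the factor $(2\sin\theta_0)^{2gk^2}(1+o(1))$.

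By dominated convergence, what remains is the product of a $k$-fold integral of $\Delta(z)^{2g}e^{b\sum z_j^2}$ and of its complex conjugate. The limiting path can be deformed to the line $z_*\mathbb R$, because $\Re\, b(xz_*+iy)^2\le-x^2-2xy\Im z_*$ for $x\ge1$, $y\ge0$. On this line we use the Mehta integral \cite[Chapter 17]{Me},
\[
\int_{\mathbb R^k}\Delta(x)^{2g}e^{-\sum x_j^2/2}dx=(2\pi)^{k/2}\prod_{j=1}^k\frac{(gj)!}{g!}.
\]
The result is
\begin{multline}\label{asB}
e^{-n\cos\theta_0\sum_j(\lambda_j-\lambda_0)}I_\Lambda[\cR^G]\\
=\binom{2k}k\frac{\prod_{j=1}^k((gj)!)^2}{(2gk)!}\,
\frac{|w(v_0)|^{2k}(2\sin\theta_0)^{2gk^2}}{(2\pi)^k|n-\tr T^2|^{k+gk(k-1)}}\big(\mathcal K(\xi)+o(1)\big).
\end{multline}
Since $|n-\tr T^2|\sim2h^{-2}$ and $\mathcal K(0)=1$, this proves (\ref{low}).

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{l5}(ii) and the Cauchy estimate, $h^2|n-\tr T^2|\le C$. So the hypothesis implies (B). Also $|n-\tr T^2|\le2n$ and $\|T\|\le1/\sin\theta_0$, whence $\varepsilon_n\to0$. Formula (\ref{asB}) holds along a subsequence of every subsequence, and hence along the whole sequence. Apply it and Theorem \ref{t2} to $F_{2k}$ and to $F_2$. For $k=1$ we have $\mathcal K(\xi,\xi)=1$. Moreover,
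\[
c_n\sim\frac{(n!)^{2k}n^{gk(2k-1)}}{\prod_{j=0}^{2k-1}(gj)!},\qquad
q_k-kq_1=\frac{2k(k-1)}n\sum_\alpha\kappa_\alpha(\Re T_{\alpha\alpha})^2 .
\]
These relations give (\ref{bulk}).
\end{proof}

\section{Asymptotic analysis at the edges of the spectrum}

In cases (S) and (H) the possible limits of $w$ form an infinite-dimensional family, and we do not compute the limiting integrals. The main task is to show that they do not vanish. For this we use inequalities satisfied by the determinants themselves.

\subsection{Soft edges, cusps and outliers}

Assume (S). By the Montel theorem we may assume that $f_n\to f$ locally uniformly in $|z|<1$. Then $f(0)=1$ and $f'(0)=0$.

\begin{lemma}\label{l6}
There is $x_*\in\mathbb R$ such that
\begin{equation}\label{decS}
\widehat w\big(e^{h(x_*+iy)}\big)\le C|w(v_0)|e^{-cy^2},\qquad|y|\le\pi/h .
\end{equation}
Moreover, along a subsequence $w(e^{h(x_*+iy)})/|w(v_0)|$ converges uniformly to a non-zero limit on some interval of $y$.
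\end{lemma}

\begin{proof}
We first show that $f\not\equiv1$. Suppose the contrary. Then (\ref{S}) at $z=i/2$ gives $h^3S(v_0e^{ih/2})\to0$. Let $z$ lie in the square $|\Re z|,|\Im z|\le2$, and put $y=\theta_0/h+\Im z$. If $y>0$, join $i/2$ to $z$ by a horizontal segment followed by a vertical one.

By Lemma \ref{l5}(iii), $|\partial_z\log S(v_0e^{hz})|\le h/\sin(hy)$. Integration along the path gives $h^3|S(v_0e^{hz})|\le o(1)/y$. By (\ref{S}), $|(\log f_n)'(z)|\le o(1)/y$, and a second integration gives
\[
\log|f_n(z)|\le o(1)\big(1+\big|\log|y|\big|\big).
\]
Since $|w(\bar v)|=|w(v)|$, this bound holds also for $y<0$. The function $\log|f_n|$ is subharmonic, so averaging over unit discs gives $\log|f_n|\le o(1)$ for $|z|\le1$. This contradicts $\max_{|z|\le1}|f_n|=e$.

Consider now the harmonic function $\partial_{\Im z}\log|f|=-\Im(\log f)'$ in the disc $|z|<c_0$. It does not vanish identically, because $f\not\equiv1$ and $f'(0)=0$. By Lemma \ref{l5}(i),(ii) it is non-positive at $ic_0/2$. By the minimum principle it is negative at some point $z_*$ of the disc with $\Im z_*>0$.

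Put $x_*=\Re z_*$ and $\theta_*=\theta_0+h\Im z_*$; this angle is of order $h$. On the circle $|v|=e^{hx_*}$ the derivative of $\log\widehat w$ in $\cos\theta$ at $\theta_*$ is positive and of order $h^{-2}$. The tangent line at this point gives (\ref{decS}). The last claim follows from the convergence of $f_n$ near $z_*$, once $\theta_0/h$ and $w(v_0)/|w(v_0)|$ converge.
\end{proof}

Let $\Gamma$ be the circle $|v|=e^{hx_*}$. On it the distances from $v=e^{h(x_*+iy)}$ to $v_0$, $\bar v_0$ and $\cos\theta_0$ are at most $Ch(1+|y|)$. Also $\cN$ is of order $|w(v_0)|^Kh^{K+gK(K-1)}$. Thus (\ref{decS}) implies (\ref{up}).

We turn to (\ref{low}). Extend the functions $w(e^{h(x_*+iy)})/|w(v_0)|$ by zero for $|y|>\pi/h$. We may assume that they converge weak-$*$ in $L^\infty(\mathbb R)$ to a function $w_\infty$. By Lemma \ref{l6}, $w_\infty\ne0$ and $|w_\infty(y)|\le Ce^{-cy^2}$. Define
\[
\Psi_t(X)=\int_\cJ\exp\Big\{\tr X(x_*+iY)+\frac t2\tr(x_*+iY)^2\Big\}\prod_jw_\infty(y_j)\,dY,
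\]
where $y_j$ are the eigenvalues of $Y$. This function is analytic for $X\in\cJ^{\mathbb C}$ and small $|t|$, and it is invariant under conjugation by $\cU$. It solves the heat equation $\partial_t\Psi_t=\frac12\nabla^2\Psi_t$ on $\cJ$. By uniqueness for the Fourier transform, $\Psi_0\not\equiv0$.

Fix a small $t\ge0$ and put $N=\lfloor t/h^2\rfloor$. Apply (\ref{nest}) with all $\nu_j=n+N$ and $z_j=n\lambda_0+N+x_j/h$, where $x_j\in\mathbb R$, and move the contours to $\Gamma$. The weight $w(v)$ is then multiplied by $e^N(e^{v-1}/v)^N$. On $\Gamma$ the factor $(e^{v-1}/v)^N$ is bounded and tends to $e^{t(x_*+iy)^2/2}$, while $(v-1)/h\to x_*+iy$. Products of weak-$*$ convergent functions of separate variables converge weak-$*$. Therefore (\ref{decS}) gives
\begin{equation}\label{limS}
\Psi_t(\diag(x_j))=\lim\,\beta_n\,\E\prod_je^{-x_j/h}\det(z_j-G_{n+N}^*\Sigma G_{n+N}),
\end{equation}
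with $\beta_n>0$ independent of $x$. The same computation for $t=0$, $x=0$ shows that (\ref{low}) is equivalent to $\Psi_0(0)\ne0$. Since $K$ is even, (\ref{limS}) and the H\"older inequality give
\begin{equation}\label{hold}
|\Psi_t(\diag(x_j))|^K\le\prod_j\Psi_t(x_jI)\qquad\text{for small }t\ge0 .
\end{equation}

The rest of the argument is a matrix version of the fact that the heat flow moves a multiple real zero off the real axis (cf.\ \cite{CSV}). Suppose that $\Psi_0(0)=0$. By (\ref{hold}), the function $x\mapsto\Psi_0(xI)$ is not identically zero. Let $D\ge1$ be the order of its zero at $0$. Then $|\Psi_0(\diag(x_j))|\le C\prod_j|x_j|^{D/K}$ near $0$, so in each monomial of the Taylor series all exponents are at least $D/K$. Some monomial has degree $D$. Hence $l=D/K$ is a positive integer, and the lowest homogeneous part of $\Psi_0$ is $c(\det X)^l$.

By the heat equation, as $\epsilon\to0$,
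\[
c^{-1}\epsilon^{-Kl}\Psi_{\epsilon^2t}(\epsilon X)\to\Pi_t(X):=e^{t\nabla^2/2}(\det X)^l .
\]
So the polynomial $\Pi_t$ satisfies (\ref{hold}) for $t>0$. On invariant functions $\nabla^2$ acts as $\sum_j\partial_j^2+2g\sum_{j<j'}(x_j-x_{j'})^{-1}(\partial_j-\partial_{j'})$. Hence
\[
\frac{\nabla^2(\det X)^l}{(\det X)^l}=l(l-1)\sum_jx_j^{-2}-2gl\sum_{j<j'}\frac1{x_jx_{j'}} .
\]
Let $X_0$ be diagonal, with $k$ entries $1$ and $k$ entries $-1$. As $t\to0$,
\begin{align*}
|\Pi_t(X_0)|&=1+\tfrac t2Kl\,(l-1+g)+O(t^2),\\
\Pi_t(\pm I)&=1+\tfrac t2Kl\,(l-1-g(K-1))+O(t^2).
\end{align*}
For small $t>0$ this contradicts (\ref{hold}). Thus $\Psi_0(0)\ne0$, and (\ref{low}) is proved in case (S).

\subsection{The hard edge}

Assume (H). Now $\cN$ is of order $|w(v_0)|^K$. Let $\Gamma$ be the unit circle. Then (\ref{up}) follows from Lemma \ref{l5}(i).

We may assume that $v_0\to v_\infty$, and that $w/|w(v_0)|$ converges weak-$*$ in $L^\infty(\Gamma)$ to a function $w_\infty$ with $|w_\infty|\le1$. Denote the Fourier coefficients of $w_\infty$ by $u_j$, $j\in\mathbb Z$; they are real. Since $h\ge c$, we may also assume uniform convergence in a complex neighborhood of $v_\infty$. So $w_\infty$ is holomorphic there, with $|w_\infty(v_\infty)|=1$ and $w'_\infty(v_\infty)=0$.

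\begin{lemma}\label{l7}
Either $u_0\ne0$ or $u_1u_{-1}\ne0$.
\end{lemma}

\begin{proof}
Suppose that $u_j=0$ for all $j\le0$. Then $w_\infty$ extends to a holomorphic function in the unit disc, bounded by $1$ and vanishing at $0$. Near $v_\infty$ this extension agrees with the local one, since they have the same boundary values on an arc. The Schwarz lemma gives $|w_\infty(rv_\infty)|\le r$ for $r<1$. This contradicts $|w_\infty(rv_\infty)|=1+O((1-r)^2)$. So $u_j\ne0$ for some $j\le0$. The same argument outside the disc gives $u_j\ne0$ for some $j\ge0$.

The entire function $\mathcal E(v)=v^nw(v)=e^{n\lambda_0v}\det(1-v\Sigma)$ is a locally uniform limit of real polynomials with only real zeros. By the P\'olya--Schur theorem \cite{PS}, its Jensen polynomials $\sum_{l=0}^D\binom Dl\mathcal E^{(n+j+l)}(0)x^l$ have only real zeros or vanish identically. Replace $x$ by $x/n$, divide by $(n+j)!\,|w(v_0)|$, and let $n\to\infty$. By the Hurwitz theorem the polynomials $\sum_{l=0}^D\binom Dlu_{j+l}x^l$ have the same property, for all $j\in\mathbb Z$ and $D\ge1$.

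A real polynomial with only real zeros cannot have two consecutive zero coefficients lying between non-zero ones. Hence $u_0=0$ implies $u_{1}u_{-1}\ne0$.
\end{proof}

Write $d_N=\det(n\lambda_0-G_N^*\Sigma G_N)$.

\begin{lemma}\label{l8}
For fixed integers $\mu_1,\dots,\mu_K$ with sum zero and for $n\ge\max_j|\mu_j|$,
\[
\E\prod_j|d_{n+\mu_j}|\le C_\mu\,\E\, d_n^K .
\]
\end{lemma}

\begin{proof}
Let $a=\max_j|\mu_j|$ and $\mathcal M=n\lambda_0-G_{n+a}^*\Sigma G_{n+a}$. Since $\lambda_0\ne0$, we have $d_{n-a}\ne0$ almost surely. Let $\mathcal B$ be the Schur complement of the leading $(n-a)\times(n-a)$ block of $\mathcal M$. It is a hermitian $2a\times2a$ matrix; let $s_1\ge\dots\ge s_{2a}$ be its singular values. Then $|d_{n+\mu_j}|\le|d_{n-a}|s_1\cdots s_{a+\mu_j}$. The sequence $l\mapsto s_1\cdots s_l$ is log-concave and $\sum\mu_j=0$. Hence
\[
\prod_j|d_{n+\mu_j}|\le(|d_{n-a}|s_1\cdots s_a)^K=\max_E\big(d_{n-a}\det\mathcal B_E\big)^K,
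\]
where $\mathcal B_E$ is the compression of $\mathcal B$ to an $a$-dimensional subspace $E$ (a real one in the real case).

The functions $E\mapsto\det\mathcal B_E$ belong to a finite-dimensional space of continuous functions which depends only on $a$. So the maximum is at most $C_a$ times the average over $E$. Finally, $d_{n-a}\det\mathcal B_E$ is the determinant of the compression of $\mathcal M$ to an $n$-dimensional subspace. By rotation invariance of the Gaussian law, for each fixed $E$ it is distributed as $d_n$.
\end{proof}

Suppose that (\ref{low}) fails, so that $I_{\Lambda_0}[\cR^G]=o(|w(v_0)|^K)$ along a subsequence. For integers $\mu_1\ge\dots\ge\mu_K$ put $\nu_j=n+\mu_j$ and $\varphi_\mu=\det^{-n}\varphi_\nu$. These functions do not depend on $n$. By Lemma \ref{l1} they form a basis of the symmetric Laurent polynomials, and $\varphi_\mu$ is homogeneous of degree $\sum\mu_j$.

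If $\sum\mu_j=0$, then $c_\nu/c_n\to1$. For $Z=n\lambda_0I$ we may replace $\pi_\nu$ by $\varphi_\nu$ in (\ref{nest}), since the rest of the integrand is invariant under $\cU$. So Lemma \ref{l8} gives
\[
\Big|\int_\cS\varphi_\mu(V^{-1})\prod_jw(v_j)\,dV\Big|\le C_\mu I_{\Lambda_0}[\cR^G]=o(|w(v_0)|^K).
\]
In the limit, $\int_\cS\varphi_\mu(V^{-1})\prod_jw_\infty(v_j)\,dV=0$ whenever $\sum\mu_j=0$.

Consider the component of degree zero of $\prod_jw_\infty(v_j)$,
\[
\Xi(\mathbf v)=\sum_{l_1+\dots+l_K=0}\ \prod_ju_{l_j}v_j^{l_j}\in L^2(\Gamma^K).
\]
We have shown that the symmetric function $|\Delta|^{2g}\Xi$ is orthogonal to all symmetric Laurent polynomials of degree zero. By homogeneity it is orthogonal to those of all other degrees. Hence $\Xi=0$. But $u_0^K$ and $(u_1u_{-1})^k$ are among the Fourier coefficients of $\Xi$, and this contradicts Lemma \ref{l7}.

Thus (\ref{low}) holds in case (H). This completes the proof of Proposition \ref{p2}, and with it the proof of Theorems \ref{t1} and \ref{t2}.

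\end{document}
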